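\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\Pr{{\mathop{\mathbb P{}}\nolimits}}
\newcommand\Z{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\Gs{G^{\star}}
\newcommand\eps{\varepsilon}
\newcommand\lr{\leftrightarrow}
\newcommand\bb[1]{\bigl(#1\bigr)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Percolation on dual lattices: coexistence forces stripes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheffield proved that a translation-invariant, positively associated percolation
measure on a plane lattice cannot have both a unique infinite cluster and a unique
infinite dual cluster. This removed the symmetry needed by Zhang and by Bollob\'as
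and Riordan. We remove the uniqueness hypothesis too, and identify the exceptions
that then arise. If infinite primal and dual clusters coexist almost surely, then
there are infinitely many of each, they all run in one non-random direction, and
their deviations from straight lines are tight. An example shows that `tight'
cannot be improved to `bounded'. One consequence is that, if every edge can be
open, then decay of pair correlations, however slow, implies both uniqueness and
non-coexistence, without symmetry or finite energy.
\end{abstract}

\section{Introduction and results}

Let $G$ be a {\em plane lattice}. By this we mean an infinite, connected, locally
finite multigraph, drawn in $\RR^2$ with non-crossing piecewise linear edges and
no accumulation of vertices, whose drawing is preserved by a group $\Lambda$ of
translations generated by two independent vectors $w_1$ and $w_2$. We draw the dual
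$\Gs$ as a plane lattice with the same group $\Lambda$.

A {\em percolation measure} on $G$ is the law $\Pr$ of a random element $\omega$ of
$\{0,1\}^{E(G)}$. An edge $e$ is {\em open} if $\omega_e=1$, and its dual edge is
open if $\omega_e=0$. A {\em cluster} is a component of the open subgraph of $G$ or
of $\Gs$, which we also regard as a subset of the plane; $C_v$ denotes the cluster
containing the vertex $v$. We say that {\em coexistence} occurs if $G$ and $\Gs$
both contain infinite clusters.

The measure $\Pr$ is {\em invariant} if it is preserved by $\Lambda$, and
{\em ergodic} if in addition every $\Lambda$-invariant event has probability $0$ or
$1$. It is {\em positively associated} if $\Pr(A\cap B)\ge\Pr(A)\Pr(B)$ for all
increasing events $A$ and $B$. The same inequality then holds for decreasing
events, so these notions are symmetric in $G$ and $\Gs$. Independent percolation is
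positively associated by Harris's Lemma~\cite{Harris}.

There is a long line of results excluding coexistence for invariant, positively
associated measures. Gandolfi, Keane and Russo~\cite{GKR} treated site percolation
on $\Z^2$, assuming symmetry in both axes and ergodicity under horizontal and
vertical translations separately. Zhang (see~\cite{Grimmett}) gave a short argument
that starts from the uniqueness of the infinite clusters and uses $k$-fold
rotational symmetry for some $k\ge4$. Bollob\'as and Riordan~\cite{BR} made this
work for every $k\ge2$. Sheffield~\cite{Sheffield} dispensed with symmetry: it is
impossible that, almost surely, $G$ and $\Gs$ each contain exactly one infinite
cluster. A short proof was given by Duminil-Copin, Raoufi and
Tassion~\cite[Theorem 1.5]{DRT}. In applications, uniqueness usually comes from the
theorem of Burton and Keane~\cite{BK}, which requires {\em finite energy}: given the
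states of all other edges, each edge can be either open or closed.

The other hypotheses have also been examined. Carstens~\cite{Carstens} and Glazman,
Harel and Zelesko~\cite{GHZ} have results without invariance, but these say nothing
when there are infinitely many infinite clusters. Without positive association,
coexistence is possible even with finite energy, as shown by H\"aggstr\"om and
Mester~\cite{HM}; for what survives in a half-plane, see Klausen and
Kravitz~\cite{KK}.

Uniqueness cannot simply be deleted from Sheffield's theorem. Take any line $\ell$,
and a Poisson process of lines parallel to $\ell$, and open those edges of $\Z^2$
whose ends both lie within distance $2$ of the union of these lines. This measure
is ergodic, positively associated and $2$-fold symmetric, and coexistence occurs
almost surely. If $\ell$ has irrational slope, then the measure is even ergodic
under each non-zero translation separately.

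We shall prove that every example has essentially this shape. Let $\ell$ be a line
through the origin, and take Cartesian coordinates in which $\ell$ is the $y$-axis.
We call $\Pr$ {\em striped along $\ell$} if the following conditions hold.
\begin{itemize}
\item[(S1)] Almost surely, $G$ and $\Gs$ each contain infinitely many infinite
clusters.
\item[(S2)] Almost surely, every infinite cluster meets every horizontal line, and
$x/y\to0$ as $(x,y)$ tends to infinity within the cluster.
\item[(S3)] For every vertex $v$ of $G$ or $\Gs$,
\[
 \lim_{R\to\infty}\ \sup_{t\in\RR}\
 \Pr\bb{C_v\text{ contains a point $(x,t)$ with $|x|>R$}}=0 .
\]
\end{itemize}
Thus, however far we follow an infinite cluster, its whole cross-section is likely
to lie within a bounded distance of one straight line. We call $\Pr$ {\em striped}
if it is striped along some line.

\begin{theorem}\label{th1}
Let $\Pr$ be an invariant, positively associated percolation measure on a plane
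lattice $G$. Then coexistence has probability $1$ if and only if $\Pr$ is striped.
In particular, if $\Pr$ is ergodic and not striped, then almost surely $G$ and
$\Gs$ contain at most one infinite cluster between them.
\end{theorem}

No symmetry, uniqueness, mixing or finite energy is assumed. Sheffield's theorem as
stated above, and with it the theorem of Bollob\'as and Riordan, follows from (S1)
alone. Burton and Keane~\cite{BK2} showed that the infinite clusters of an
arbitrary invariant measure are arranged topologically like ribbons;
Theorem~\ref{th1} says that positive association forces the ribbons to be straight.

It is natural to hope for more, namely that each infinite cluster is contained in
a {\em strip}, the region between two parallel lines. This is false.

\begin{theorem}\label{th2}
There is a $\Z^2$-invariant, ergodic, positively associated percolation measure on
the square lattice that is striped, but for which, almost surely, no infinite
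cluster is contained in a strip.
\end{theorem}

Theorem~\ref{th1} is proved in Section~\ref{sec_proof}. In Section~\ref{sec_cons}
we deduce some simple criteria for non-coexistence, and prove Theorem~\ref{th2}.

\section{The proof}\label{sec_proof}

Throughout this section $\Pr$ is invariant and positively associated. Until the
last step we consider only the clusters of $G$. We write $u\lr v$ if $u$ and $v$ are
joined by an open path, and $\tau(u,v)$ for the probability of this event. Positive
association gives $\tau(u,u')\ge\tau(u,v)\tau(v,u')$.

Call an edge {\em dead} if it is closed almost surely. If there are no dead edges,
then, as there are finitely many orbits of edges, there is a $p>0$ such that any
$m$ given edges are all open with probability at least $p^m$. In this case, if
infinite clusters occur with positive probability, then every vertex lies in one
with positive probability.

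Here is the plan. If $\tau$ is bounded away from $0$, then we find open cycles
around arbitrarily large sets, which excludes coexistence. Otherwise, $\tau$ takes
arbitrarily small values along some lattice direction, say the horizontal one. We
find a vertex that is reasonably likely to be joined to both sides of a horizontal
strip. If the place where its cluster reaches a side were spread out, then this
cluster would often meet that of a distant vertex at the same height, and $\tau$
could not be small. So there are reasonably likely crossings between {\em specified
points} on the two sides. The displacements of these crossings turn out to be linear
in the height of the strip, up to a bounded error. The crossings can then be used
as barriers to confine every cluster.

We start with the first case. The idea of closing up paths that wind in different
ways around a disc is that of~\cite{GKR} and~\cite{Carstens}. We shall use the
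following standard consequence of the argument of Burton and Keane~\cite{BK}
(see~\cite[Exercise 7.24]{LP}): for any invariant measure, almost surely, deleting
finitely many edges from a cluster never leaves more than two infinite components.
Indeed, otherwise some fixed finite connected subgraph would, with positive
probability, be open and cut its cluster into at least three infinite parts. Their
counting argument allows only $O(n)$ disjoint translates with this property in a
square of side $n$, while invariance gives order $n^2$ on average.

\begin{lemma}\label{l_cycles}
Suppose that there are no dead edges, and that $c=\inf_{u,v}\tau(u,v)>0$. Then,
with positive probability, every bounded set is surrounded by an open cycle of $G$.
\end{lemma}

\begin{proof}
Fix a closed disc $B$. It suffices to show that $B$ is surrounded by an open cycle
with probability at least some positive constant independent of $B$.

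Delete from $G$ all vertices and edges meeting $B$, and call the components of the
remaining open subgraph {\em pieces}. Call a vertex {\em bad} if it lies in a finite
piece that is not a whole cluster. Every such piece contains an end of a deleted
edge, so there are only finitely many bad vertices. Hence each vertex far enough
from $B$ is bad with probability at most $c^4/10$. Choose a closed walk in $G$ that
avoids $B$, winds once around $B$, and uses only such distant vertices.

Lift the graph and its configuration to the connected double cover of
$\RR^2\setminus B$. Our walk lifts to a walk $x_0x_1\cdots x_m$, where $x_0$ and
$x_m$ are the two lifts of one vertex. Let $d(x_i,x_j)$ be minus the logarithm of
the probability that $x_i$ and $x_j$ are joined by an open path in the cover. These
events are increasing in $\omega$, so $d$ satisfies the triangle inequality. Also,
$d(x_i,x_{i+1})\le\beta=\log(1/p)$.

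Take any five of the $x_i$. With probability at least $c^4/2$, their projections lie
in one cluster and none of them is bad. They then lie in at most two pieces, since
the cluster either is a piece or contains at most two infinite pieces. Each piece
lifts to at most two components, so two of our five vertices are joined in the
cover. There are ten pairs, so among any five of the $x_i$ some two are at
$d$-distance at most $\Delta=\log(20/c^4)$.

It follows that $d(x_0,x_m)\le4(\Delta+\beta)$. Otherwise, as $d(x_0,x_i)$ moves in
steps of size at most $\beta$, it would take five values differing pairwise by more
than $\Delta$. So, with probability at least $e^{-4(\Delta+\beta)}$, there is an open
path from $x_0$ to $x_m$. Its projection is a closed walk with odd winding number
about $B$, and so contains a cycle surrounding $B$.
\end{proof}

Let $w\in\Lambda$ be non-zero, and let $\ell$ be a line through the origin that is
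not parallel to $w$. We say that $\Pr$ is {\em $(\ell,w)$-tight} on $G$ if, for every
vertex $v$ of $G$ and every $b>0$,
\begin{equation}\label{tight}
 \lim_{R\to\infty}\ \sup_L\
 \Pr\bb{\exists z\in C_v:\ \dist(z,L)\le b,\ \dist(z,\ell)>R}=0,
\end{equation}
where $L$ runs over all lines parallel to $w$.

The next lemma is the heart of the matter. Its first step borrows two devices:
moving a point across a region until its preferred exit changes, as in~\cite{DRT},
and moving a division point along the boundary to balance two probabilities, as
in~\cite{BR}. Forcing translated crossings to meet by comparing their endpoints is
familiar from~\cite{BRVor} and~\cite{Tassion}.

\begin{lemma}\label{l_main}
Suppose that there are no dead edges, and that $G$ contains an infinite cluster
with positive probability. Let $w\in\Lambda$, and suppose that
$\inf_{k\ge1}\tau(v,v+kw)=0$ for some vertex $v$. Then $\Pr$ is $(\ell,w)$-tight on
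$G$ for some line $\ell$ not parallel to $w$.
\end{lemma}

\begin{proof}
We first choose a convenient drawing. A path from $v$ to $v+w$ projects to a closed
walk winding once around the cylinder $\RR^2/\Z w$. This walk contains a cycle with
non-zero winding number, which must be $\pm1$. The cycle lifts to a two-way infinite
path $P$ in $G$ with $P+w=P$. Choose $w'\in\Lambda$, not parallel to $w$, so that the
paths $P+nw'$, $n\in\Z$, are disjoint, and apply the linear map taking $w$ to
$(1,0)$ and $w'$ to $(0,1)$. Now $P$ projects to a simple closed curve in the torus
$\RR^2/\Z^2$, isotopic to a horizontal circle. Hence some homeomorphism of the plane
commuting with $\Z^2$ takes $P$ to the $x$-axis, and a vertex of $P$ to the origin.
This homeomorphism moves points by a bounded distance, so it does not affect
\eqref{tight}.

We may therefore assume that each line $L_n=\RR\times\{n\}$, $n\in\Z$, is a path in
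$G$, and that all points of $\Z^2$ are vertices. Write $S_{m,n}=\RR\times[m,n]$. Fix a
path $Q$ from $(0,0)$ to $(0,1)$ inside $S_{0,1}$, and choose $q>0$ so that $Q$ and
the segment $[0,1]\times\{0\}$ are each open with probability at least $q$. Put
\[
 \theta=\Pr(C_0\text{ is infinite})>0,\qquad \tau_k=\tau\bb{(0,0),(k,0)}=\tau_{-k}>0.
\]
Since $\tau(v,v+kw)\ge\tau(v,0)^2\tau_k$, we have $\inf_k\tau_k=0$.

We claim that, almost surely, if $C_0$ is infinite then it is not contained in any
$S_{-m,m}$. If this failed for some $m$, there would be a $\delta>0$ such that $C_0$
meets $\{k\}\times[-m,m]$ with probability at least $\delta$, either for all $k\ge0$
or for all $k\le0$. Let $F$ be a finite connected subgraph containing the origin and
every edge that meets $\{0\}\times[-m,m]$. Requiring also that $F+(k,0)$ be open gives
$\tau_k\ge\delta p^{|E(F)|}$ for all these $k$, a contradiction.

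Below, $c_1,\dots,c_4$ are positive constants that do not depend on $n$.

\medskip\noindent{\em Step 1: crossings between specified points.}
Fix $n\ge1$, and let $S=S_{0,n}$. By the claim, for $0\le j\le n$ the vertex $(0,j)$
is joined within $S$ to $L_0\cup L_n$ with probability at least $\theta$. Let $j$ be
maximal such that $z=(0,j)$ is joined within $S$ to $L_0$ with probability at least
$\theta/2$; the value $j=0$ qualifies. Either $j=n$, or $(0,j+1)$ is joined within $S$
to $L_n$ with probability at least $\theta/2$, and we can join $z$ to $(0,j+1)$ by a
translate of $Q$. In both cases, the set $D$ of vertices joined to $z$ within $S$
meets both $L_0$ and $L_n$ with probability at least $c_1=q\theta^2/4$.

For $I\subset\RR$, let $u(I)$ be the probability of the increasing event that $D$
meets both $L_0$ and $I\times\{n\}$. Thus $u(\RR)\ge c_1$. For all integers $x$ and
$k\ge1$ we have
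\begin{equation}\label{key}
 \tau_k\ge u\bb{(-\infty,x-k]}^2\,u\bb{[x,\infty)}^2 .
\end{equation}
To see this, let $D'$ be the set of vertices joined to $z+(k,0)$ within $S$. By
invariance and positive association, with probability at least the right-hand side
of \eqref{key}, both $D$ and $D'$ meet $L_0$, the set $D$ contains points $(l,n)$ and
$(r,n)$ with $l\le x-k$ and $r\ge x$, and $D'$ contains points $(l',n)$ and $(r',n)$
with $l'\le x$ and $r'\ge x+k$. The intervals $[l,r]$ and $[l',r']$ both contain $x$,
so one contains an endpoint of the other; say $l'\in[l,r]$. Any path in $S$ from
$(l',n)$ to $L_0$ meets any path in $S$ from $(l,n)$ to $(r,n)$. Hence $D=D'$, which
proves \eqref{key}.

Fix $k\ge1$, independent of $n$, with $\tau_k<(c_1/3)^4$. Then, for each $x$, at
least one of $u((-\infty,x-k])$ and $u([x,\infty))$ is less than $c_1/3$. The first
of these tends to $u(\RR)$ as $x\to\infty$, and the second does so as $x\to-\infty$.
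So there is a largest integer $x$ with $u([x,\infty))\ge c_1/3$. For this $x$, both
$u((-\infty,x-k])$ and $u([x+1,\infty))$ are less than $c_1/3$, and so
\[
 u\bb{[x-k,x+1]}\ge c_1/3 .
\]
Requiring the segment $[x-k,x+1]\times\{n\}$ to be open, we see that $z$ is joined
within $S$ to $(x,n)$ with probability at least $c_2=q^{k+1}c_1/3$. In the same way,
$z$ is joined within $S$ to some specified integer point of $L_0$ with probability at
least $c_2$. After a translation, we obtain an integer $a_n$ such that
\begin{equation}\label{cross}
 \Pr\bb{(0,0)\lr(a_n,n)\text{ within }S_{0,n}}\ge c_3=c_2^2 .
\end{equation}

\medskip\noindent{\em Step 2: the displacements are almost linear.}
Fix $h\ge1$ with $\tau_h<c_3^3$. We claim that
\begin{equation}\label{add}
 |a_{m+n}-a_m-a_n|<h\qquad\text{for all }m,n\ge1 .
\end{equation}
By \eqref{cross}, the origin is joined within $S_{0,m+n}$ to $(a_{m+n},m+n)$ with
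probability at least $c_3$, and to $(a_m+a_n,m+n)$ with probability at least $c_3^2$.
Suppose that \eqref{add} fails, and call the two displacements $a$ and $a'$, with
$a\ge a'+h$. With probability at least $c_3^3$, the strip $S_{0,m+n}$ contains open
paths from $(0,0)$ to $(a,m+n)$ and from $(h,0)$ to $(a'+h,m+n)$. These paths must
meet, so $\tau_h\ge c_3^3$, a contradiction.

By \eqref{add}, the sequence $a_n+h$ is subadditive and $a_n-h$ is superadditive.
Hence $a_n/n$ converges to some $\alpha\in\RR$, and $|a_n-\alpha n|\le h$ for all $n$.
Let $\ell$ be the line $x=\alpha y$.

\medskip\noindent{\em Step 3: barriers.}
Let $j$ be a positive integer, and put $z_i=(j+\lfloor\alpha i\rfloor,i)$ for $i\in\Z$.
If $i<i'$, then the horizontal displacement from $z_i$ to $z_{i'}$ is within $h+1$ of
$a_{i'-i}$. So, by \eqref{cross}, the vertices $z_i$ and $z_{i'}$ are joined within
$S_{i,i'}$ with probability at least $c_3q^{h+1}$. We can also join $z_i$ to $z_{i+1}$
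by a fixed walk $Q_i$ in $S_{i,i+1}$, made of a translate of $Q$ and a horizontal
segment of length at most $|\alpha|+1$. Thus there are constants $c_4\le c_3q^{h+1}$
and $K$, independent of $i$ and $j$, such that $Q_i$ is open with probability at
least $c_4$, and
\begin{equation}\label{near}
 |x-\alpha y-j|\le K
\end{equation}
at every point $(x,y)$ of $Q_i$. We take $j>K$.

Let $n$, $b\ge1$ and $N>|n|+b+1$ be integers. Mark the integers $i$ for which
$|i|\le1$, or $|i-n|\le b+1$, or $|i|=N$. Let $A$ be the increasing event that the
following holds for every pair $i<i'$ of consecutive marked integers: if $i'=i+1$
then $Q_i$ is open, and otherwise $z_i\lr z_{i'}$ within $S_{i,i'}$. There are at most
$2b+7$ such pairs, so $\Pr(A)\ge c_4^{2b+7}$. On $A$, concatenation gives an open walk
$\gamma$ from $L_{-N}$ to $L_N$ in $S_{-N,N}$, passing through $z_0=(j,0)$. The strips
$S_{i,i'}$ with $i'>i+1$ miss both $L_0$ and $S_{n-b,n+b}$. So every point of $\gamma$
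in $L_0\cup S_{n-b,n+b}$ satisfies \eqref{near}.

Let $T=\{(x,y)\in S_{n-b,n+b}:x-\alpha y>j+K\}$. Suppose that $A$ holds, and that a
curve in the open subgraph joins the origin to a point $z\in T$ within $S_{-N,N}$.
Extend this curve by horizontal rays, to the left from the origin and to the right
from $z$. The extended curve must meet $\gamma$. By \eqref{near} the rays do not, so
the origin is joined to $(j,0)$. Using positive association, and letting
$N\to\infty$, we obtain
\[
 \Pr(C_0\text{ meets }T)\le c_4^{-2b-7}\,\tau_j ,
\]
uniformly in $n$. The same argument applies on the left of $\ell$. As there are
arbitrarily large $j$ with $\tau_j$ arbitrarily small, \eqref{tight} holds when $v$
is the origin. It follows for every $v$, since
$\tau(0,v)\Pr(C_v\text{ meets }X)\le\Pr(C_0\text{ meets }X)$ for any set $X$.
\end{proof}

The next two lemmas convert tightness into the properties (S1)--(S3). They use only
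invariance.

\begin{lemma}\label{l_soft}
Suppose that $\Pr$ is $(\ell,w)$-tight on $G$. Then, almost surely,
\begin{itemize}
\item[\rm(a)] every cluster of $G$ meets every strip parallel to $w$ in a bounded set;
\item[\rm(b)] every infinite cluster of $G$ meets every line parallel to $w$;
\item[\rm(c)] the number of infinite clusters of $G$ is $0$ or $\infty$.
\end{itemize}
Moreover, for every vertex $v$ of $G$,
\begin{equation}\label{follow}
 \lim_{r\to\infty}\ \sup_{z\in\ell}\
 \Pr\bb{C_v\text{ is infinite and }\dist(z,C_v)>r}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{tight}. For (b), take $w$ horizontal. An infinite
cluster missing a horizontal line lies on one side of it, say above. By (a), such a
cluster has a leftmost lowest vertex. Let each vertex of the cluster send unit mass
to that vertex. By invariance, the vertices in a fundamental domain send and receive
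the same expected mass. They send a bounded amount, so almost surely no vertex
receives infinite mass, and there is no such cluster.

By Poincar\'e recurrence, almost surely, if $v$ lies in an infinite cluster then so
does $v+kw$ for infinitely many $k$. By (a), no cluster contains infinitely many of
these vertices. This proves (c). Finally, \eqref{follow} follows from (b) and
\eqref{tight}, applied to the line through $z$ parallel to $w$.
\end{proof}

From now on, $\rho$ is a constant such that every point of the plane is within
distance $\rho$ of $\Lambda$.

\begin{lemma}\label{l_shape}
Suppose that $\Pr$ is $(\ell,w)$-tight on $G$ for every $w\in\Lambda$ not parallel to
$\ell$. Then {\rm(S2)} and {\rm(S3)} hold for the clusters of $G$.
\end{lemma}

\begin{proof}
Take $\ell$ vertical. Choose $w,w'\in\Lambda$ making small angles with $\ell$, on
opposite sides. The lines $\RR w$ and $\RR w'$ cut the plane into two narrow sectors,
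containing the two halves of $\ell$, and two wide sectors. By Lemma~\ref{l_soft}(a),
only finitely many edges of $C_v$ meet these lines, and deleting them leaves finitely
many components. Suppose that one of these is infinite and lies in a wide sector. By
Lemma~\ref{l_soft}(a) again, it meets the line $nw'+\RR w$ for all large positive $n$,
or for all large negative $n$. The points of this line in a wide sector are at
distance at least a constant times $|n|$ from $\ell$. By \eqref{tight}, the
probability that $C_v$ contains such a point tends to $0$ as $|n|\to\infty$. So, by
Fatou's Lemma, almost surely there is no such component.

The angles can be arbitrarily small, so $x/y\to0$ at infinity in every infinite
cluster. Together with Lemma~\ref{l_soft}(b), this shows that $y$ is unbounded above
and below on every infinite cluster, proving (S2).

Now fix $v$ and $\eps>0$. By \eqref{follow} there is an $r$ such that, for each
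$z=(0,t)$, the probability that $C_v$ is infinite and misses the closed disc $D_r(z)$
of radius $r$ about $z$ is at most $\eps$. Only finitely many clusters meet
$D_{r+\rho}(0)$, and by (S2) each meets the strip $|y|\le\rho$ in a bounded set. So,
for $R$ large, with probability at least $1-\eps$ none of them contains a point with
$|y|\le\rho$ and $|x|>R$. Translate by an element of $\Lambda$ within distance $\rho$
of $z$. We find that, with probability at least $1-\eps$, no cluster meeting $D_r(z)$
contains a point $(x,t)$ with $|x|>R+\rho$. Finally, for $R$ large, the probability
that $C_v$ is finite and contains a point with $|x|>R$ is at most $\eps$. Hence the
supremum in (S3) is eventually at most $3\eps$.
\end{proof}

We can now describe all the ways in which $G$ itself can percolate.

\begin{proposition}\label{p_dich}
Suppose that $G$ contains an infinite cluster with positive probability. Then either
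\begin{itemize}
\item[\rm(i)] with positive probability, every bounded set is surrounded by an open
cycle of $G$, or
\item[\rm(ii)] there is a line $\ell$ such that $\Pr$ is $(\ell,w)$-tight on $G$ for
every $w\in\Lambda$ not parallel to $\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that there are no dead edges, and fix a vertex $v$. If
$\inf_k\tau(v,v+kw_i)>0$ for both $i=1$ and $i=2$, then $\tau$ is bounded away from
$0$, since there are finitely many orbits of vertices. Lemma~\ref{l_cycles} then
gives (i).

Otherwise, by Lemma~\ref{l_main}, $\Pr$ is $(\ell,w)$-tight for some $\ell$ and $w$.
Let $w'\in\Lambda$ be any vector not parallel to $\ell$. By \eqref{tight} we have
$\tau(v,v+kw')\to0$ as $k\to\infty$, so, by Lemma~\ref{l_main} again, $\Pr$ is
$(\ell',w')$-tight for some $\ell'$. By \eqref{follow}, there is an $r$ such that the
probability that $C_v$ meets $D_r(z)$ is bounded away from $0$ for $z\in\ell'$. By
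$(\ell,w)$-tightness, this probability tends to $0$ as $\dist(z,\ell)\to\infty$. Thus
$\ell'=\ell$, and (ii) holds.

In general, delete the dead edges. Each component $H$ of what remains has finitely
many orbits of edges under its stabilizer $\Lambda_H\subset\Lambda$. So $H$ is finite,
or lies in a strip parallel to $\Lambda_H$, or is a plane lattice, according as
$\Lambda_H$ has rank $0$, $1$ or $2$. If some $H$ has rank $2$, then its faces are
bounded and all other components are finite. In this case $\Lambda_H=\Lambda$, and we
apply the argument above to $H$. If there is no component of rank $2$, then all those
of rank $1$ are parallel to one line $\ell$, since otherwise two of them would cross.
Each $C_v$ then lies within a non-random distance of $\ell$, so (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $\Pr$ is striped, then coexistence has probability $1$ by (S1). Conversely,
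suppose that coexistence has probability $1$, and apply Proposition~\ref{p_dich} to
$G$ and to $\Gs$. An open cycle in one graph cannot be crossed by an open path in the
other, so (i) fails for both. Hence (ii) holds for $G$ with some line $\ell$, and for
$\Gs$ with some line $\ell^\star$. By Lemmas~\ref{l_soft}(c) and~\ref{l_shape}, it
remains only to show that $\ell=\ell^\star$.

If not, apply a linear map taking $\ell$ to the $y$-axis and $\ell^\star$ to the
$x$-axis. By (S2), an infinite cluster of $G$ meets every horizontal line, and lies in
a region of the form $|x|\le K+|y|/2$. So it crosses $[-N,N]^2$ from top to bottom for
all large $N$. Likewise, an infinite cluster of $\Gs$ crosses $[-N,N]^2$ from left to
right for all large $N$. These crossings would intersect, which is impossible.

For the last assertion, recall that if one of $G$ and $\Gs$ has no infinite cluster,
then every bounded set is surrounded by an open cycle of the other, which therefore
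has at most one infinite cluster. So if two infinite clusters occur with positive
probability, then so does coexistence. If $\Pr$ is ergodic, then coexistence has
probability $1$, and $\Pr$ is striped.
\end{proof}

\section{Consequences and extensions}\label{sec_cons}

To apply Theorem~\ref{th1}, one needs only some reason why the measure is not
striped. Here are four such reasons.

\begin{corollary}\label{c1}
Let $\Pr$ be an ergodic, positively associated percolation measure on a plane lattice
$G$. In each of the following cases, almost surely $G$ and $\Gs$ contain at most one
infinite cluster between them.
\begin{itemize}
\item[\rm(a)] Almost surely, $G$ has only finitely many infinite clusters.
\item[\rm(b)] $G$ and $\Pr$ are preserved by a rotation through $2\pi/k$, for some
$k\ge3$.
\item[\rm(c)] There are no dead edges, and $\Cov(\omega_e,\omega_f)\to0$ as the distance
between $e$ and $f$ tends to infinity.
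\item[\rm(d)] There are no dead edges, $G$ and $\Pr$ are preserved by reflection in a
line, and $\Pr$ is ergodic under some translation in $\Lambda$ parallel to this line,
and also under one perpendicular to it.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $\Pr$ is striped along $\ell$. This contradicts (a) at once. By (S2), any
isometry preserving $G$ and $\Pr$ preserves the direction of $\ell$. This contradicts
(b), and shows that in case (d) the line $\ell$ is parallel or perpendicular to the
mirror.

For (c) and (d), we show that correlations persist along $\ell$. Let $\Lambda_\ell$ be
the infinite set of $\lambda\in\Lambda$ with $\dist(\lambda,\ell)\le\rho$, and fix a
vertex $v$ of $G$. By (S2) and (S3), there is an $r$ such that the probability that
$C_v$ meets $D_r(v+\lambda)$ is bounded away from $0$ for $\lambda\in\Lambda_\ell$.
Opening a bounded number of edges near $v+\lambda$, we obtain $c>0$ with
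$\tau(v,v+\lambda)\ge c$ for all $\lambda\in\Lambda_\ell$. By (S3), we may choose
$u\in v+\Lambda$ with $\tau(u,v)<c^2/2$.

Let $A$ be the event that some fixed path from $u$ to $v$ is open, so $\Pr(A)>0$, and
let $B_0$ be the event $u\lr v$. If $A$ holds, $u\lr u+\lambda$ and $v\lr v+\lambda$,
then the translated event $B_0+\lambda$ holds. Hence
$\Pr(A\cap(B_0+\lambda))\ge c^2\Pr(A)$ for $\lambda\in\Lambda_\ell$. Let $B$ be the event
that $u\lr v$ within a disc so large that $\Pr(B_0\setminus B)\le c^2\Pr(A)/4$. Then
\begin{equation}\label{cov}
 \Cov(1_A,1_{B+\lambda})\ge c^2\Pr(A)/4\qquad\text{for all }\lambda\in\Lambda_\ell .
\end{equation}
By the mean ergodic theorem, $\Pr$ is therefore not ergodic under any translation
along $\ell$, contradicting (d).

For (c) we use an observation of Newman~\cite{Newman}. Let $E$ and $F$ be the finite
sets of edges on which $A$ and $B$ depend. The functions $\sum_{e\in E}\omega_e-1_A$
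and $\sum_{f\in F}\omega_{f+\lambda}-1_{B+\lambda}$ are increasing, so two applications
of positive association give
\[
 \Cov(1_A,1_{B+\lambda})\le\sum_{e\in E}\sum_{f\in F}\Cov(\omega_e,\omega_{f+\lambda}).
\]
Under (c) this tends to $0$ as $\lambda\to\infty$, contradicting \eqref{cov}.
\end{proof}

Case (c) covers every model without dead edges that is an increasing,
translation-equivariant function of independent, identically distributed variables,
whether or not it has finite energy. The Poisson example in the introduction shows
that (b) fails for $k=2$, and that the reflection cannot be omitted from (d).

These results apply to site percolation too. Given an invariant, positively
associated random set of {\em occupied} vertices of $G$, declare an edge open when both
its ends are occupied. The resulting measure is invariant and positively associated.
Its infinite clusters in $G$ are the infinite occupied clusters. Also, $\Gs$ has an
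infinite cluster exactly when there is an infinite sequence of distinct vacant
vertices in which consecutive vertices share a face. In particular, case (d) contains
the uniqueness and non-coexistence theorem of Gandolfi, Keane and Russo~\cite{GKR},
and needs one mirror rather than two.

We now turn to the limits of Theorem~\ref{th1}. Our examples rest on the following
remark.

\begin{lemma}\label{l_mix}
Let $\nu$ be any probability measure on a partially ordered space with a least element
$\hat0$ and a greatest element $\hat1$. Then
$\mu=(\delta_{\hat0}+\nu+\delta_{\hat1})/3$ is positively associated.
\end{lemma}

\begin{proof}
We may assume that the increasing events $A$ and $B$ contain $\hat1$ but not $\hat0$.
Let $s=\nu(A)+\nu(B)$. Then $3\mu(A\cap B)\ge\max\{1,s\}$, while
$9\mu(A)\mu(B)=1+s+\nu(A)\nu(B)\le3\max\{1,s\}$.
\end{proof}

Taking $\nu$ to be any invariant measure with coexistence, such as the uniform
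spanning tree of $\Z^2$, we see that without ergodicity no structure can be deduced
from coexistence with merely positive probability.

For Theorem~\ref{th2} we must make the stripes bend. Bending a stripe opens edges on
one side and closes edges on the other, which creates negative correlations. We offset
these by randomizing the widths of the stripes, using Lemma~\ref{l_mix} at every scale.

\begin{proof}[Proof of Theorem~\ref{th2}]
For $k\ge1$ and $j,y\in\Z$, let $W_{k,j}$ be uniform on $\{-1,0,1\}$ and $\eta_{k,j,y}$
uniform on $\{-1,1\}$, all these variables being independent. For $i,y\in\Z$, set
\[
 \xi_{k,j}(y)=1_{\{W_{k,j}=0\}}\,2^{-k}\sum_{s=1}^{2^k}\eta_{k,j,y+s},
\]
\[
 r(i)=\frac18\sum_{k\ge1}2^{-k}\sum_{j=i+1}^{i+2^k}W_{k,j},\qquad
 f(i,y)=\frac18\sum_{k\ge1}2^{-k}\sum_{j=i+1}^{i+2^k}\xi_{k,j}(y).
\]
In each series the $k$th term has mean $0$ and variance at most $2^{-k}$, so the series
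converge almost surely. Changing $i$ or $y$ by $1$ changes the $k$th term by at most
$2^{-k}/4$, and hence changes $r$ and $f$ by at most $1/4$.

Put $g_i(y)=i+f(i,y)$. Call $(x,y)\in\Z^2$ occupied if $|x-g_i(y)|\le r(i)$ for some
$i$, and open an edge if both its ends are occupied. The resulting measure is
$\Z^2$-invariant. It is ergodic, since horizontal translation shifts an independent,
identically distributed sequence indexed by $j$.

To check positive association, consider the families
\[
 Y_{k,j}=\bb{W_{k,j}+\xi_{k,j}(y),\ W_{k,j}-\xi_{k,j}(y)}_{y\in\Z},
\]
whose coordinates lie in $[-1,1]$. With probability $1/3$ all coordinates of $Y_{k,j}$
equal $1$, and with probability $1/3$ they all equal $-1$. So each $Y_{k,j}$ is
positively associated, by Lemma~\ref{l_mix}. The $Y_{k,j}$ are independent, so, by the
usual proof of Harris's Lemma, they are jointly positively associated. The condition
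$|x-g_i(y)|\le r(i)$ says that
\[
 x-i\le r(i)+f(i,y)\qquad\text{and}\qquad i-x\le r(i)-f(i,y),
\]
and both right-hand sides are increasing functions of the $Y_{k,j}$. Hence our measure
is positively associated.

As $|g_i(y+1)-g_i(y)|\le1/4$, the vertices $(x,y)$ with $|x-g_i(y)|\le2$ include those
of a two-way infinite path $\Gamma_i$ that meets every horizontal line. If $r(i)>2$,
then all these vertices are occupied. If $r(i)<-2$, then they are all vacant, because
for every $i'$ we have
\[
 |x-g_{i'}(y)|\ge\tfrac34|i-i'|-2>r(i)+\tfrac14|i-i'|\ge r(i').
\]
With positive probability, the first $17$ terms of $r(0)$ all equal $1/8$ and the rest
of the series, which is independent of them and symmetric, is non-negative. So
$\Pr(r(0)>2)=\Pr(r(0)<-2)>0$. By ergodicity, almost surely each of $r(i)>2$ and
$r(i)<-2$ holds for infinitely many negative $i$. Thus coexistence has probability $1$,
and the measure is striped by Theorem~\ref{th1}. The stripes are vertical, since the
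stationary sequence $f(i,y)$, $y\in\Z$, almost surely returns to some bounded set
infinitely often.

We claim that $\sup_yf(i,y)=\infty$ almost surely, for each $i$. Condition on all the
$W_{k,j}$. Let $m_k$ be the proportion of $j\in(i,i+2^k]$ with $W_{k,j}=0$. Almost
surely $m_k\to1/3$, so, given $M$, there is a $K$ with $m_1+\dots+m_K>8M$. With
positive conditional probability, the finitely many $\eta$ appearing in the first $K$
terms of $f(i,0)$ all equal $1$, and the rest of the series is non-negative; then
$f(i,0)>M$. Conditionally, the sequence $f(i,y)$, $y\in\Z$, is stationary and ergodic,
so it almost surely exceeds $M$ somewhere. This proves the claim.

Finally, let $C$ be an infinite cluster. Since $g_i(y)\to-\infty$ as $i\to-\infty$, we
can choose $i$ so that some point of $C$ lies to the right of $\Gamma_i$, taking
$r(i)<-2$ if $C$ is a cluster of $G$ and $r(i)>2$ if it is a cluster of $\Gs$. Then $C$
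cannot meet $\Gamma_i$, so all of it lies to the right. By (S2), for every $y\in\Z$ the
cluster $C$ contains a point $(x,y)$, and this point has $x\ge g_i(y)-2$. By the claim,
$C$ lies in no vertical strip, and by (S2) it lies in no other strip.
\end{proof}

Planarity enters Lemma~\ref{l_main} at every step, since paths that are forced to
cross must share a vertex. It would be interesting to know whether the part of the
result that does not mention duality survives in a slab $\Z^2\times\{0,\dots,m\}$. If a
measure there is invariant and positively associated, has no dead edges, and has pair
correlations tending to zero, must there be at most one infinite cluster?

\end{document}
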